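\documentclass[11pt]{article}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\Ei}{E_{\mathrm{int}}}

\title{\bf\Large A short proof of the two-particle energy expansion\\ in paranematic colloids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the linearized energy of two nearly touching disks in a two-dimensional paranematic medium. Golovaty, Taylor, Venkatraman and Zarnescu gave a two-term expansion of this energy, for constant and for variable boundary data. We derive the expansion from one Green identity and one application of the maximum principle.

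The original error bound overlooks a term of order one in the self-energies, and is therefore false in part of the stated range of parameters. We prove it throughout the range where it is true, and we prove corrected versions in the whole range.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

A colloidal particle in the isotropic phase of a liquid crystal carries a thin layer of nematic order. Two particles interact when their layers overlap. This effect was computed formally in three dimensions in the physics literature \cite{St,GFS}. Golovaty, Taylor, Venkatraman and Zarnescu \cite{GTVZ} studied it analytically for a linearized model in the plane. The purpose of this paper is to give a simpler proof of their main result.

We take the thickness of the layer as the unit of length. Throughout,
\[
0<\e\le1,\qquad R:=\e^{-2},\qquad 1\le b\le R,
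\]
which covers the regime $b\gg1$, $b\e^2\ll1$ of \cite{GTVZ}. The particles are the open disks $B_1,B_2$ of radius $R$ with centers $a_1=(0,R+b)$ and $a_2=-a_1$. Their closest points are $p=(0,b)$ and $q=(0,-b)$, and the medium fills $\Omega:=\R^2\setminus\overline{B_1\cup B_2}$. We parametrize $\partial B_1$ by
\[
(x,y)=\bigl(R\sin\theta,\ b+R(1-\cos\theta)\bigr),\qquad \theta\in[-\pi,\pi],
\]
and $\partial B_2$ by the mirror image of this map in the line $y=0$. The boundary data $g_1,g_2$ are smooth real functions of $\theta\in\mathbb S^1$. Their norms and their means $\fint$ are taken on $\mathbb S^1$, and the points $p,q$ both correspond to $\theta=0$.

The energy of the pair is
\[
\kappa_\e:=\min\Bigl\{\frac12\int_\Omega\bigl(|\nabla w|^2+w^2\bigr):\ w\in H^1(\Omega),\ w=g_i\text{ on }\partial B_i\Bigr\}.
\]
The self-energy $S(g)$ is the corresponding minimum outside a single disk with datum $g$. The interaction energy is
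\[
\Ei:=\kappa_\e-S(g_1)-S(g_2).
\]
We abbreviate
\[
J:=\frac{2\sqrt\pi\,e^{-2b}}{\e}\,g_1(p)g_2(q),\qquad
\delta:=\frac{e^{-4b}+b\e^2e^{-2b}}{\e},\qquad
M:=\|g_1\|_{H^1}^2+\|g_2\|_{H^1}^2 .
\]
The letters $C,c$ and the constants implicit in $O(\cdot)$ are absolute. The estimate stated in \cite[Theorems 1.1 and 1.3]{GTVZ}, for constant and for variable data respectively, is
\begin{equation}\label{e.printed}
\Bigl|\kappa_\e-\frac{\pi}{\e^2}\fint\bigl(g_1^2+g_2^2\bigr)+J\Bigr|\le C\delta M .
\end{equation}

This estimate needs a correction. The self-energy of a disk with datum $1$ is $\pi\e^{-2}+\pi/2+O(\e^2)$, and $\delta$ can be much smaller than the omitted $\pi/2$. (The term of order one does appear in the numerical comparisons of \cite[Section 5]{GTVZ}.) For constant data it suffices to use the exact self-energies, and the error term is then unchanged. We write $K_0,K_1$ for the modified Bessel functions of the second kind.

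\begin{theorem}\label{t.const}
For constant data $g_1,g_2\in\R$,
\[
|\Ei+J|\le C\delta\,(g_1^2+g_2^2).
\]
Moreover $S(g_i)=\pi\lambda g_i^2$, where $\lambda:=RK_1(R)/K_0(R)=\e^{-2}+\frac12+O(\e^2)$.
\end{theorem}

For variable data we give three estimates. The first keeps the error $\delta$, the second keeps the $H^1$ norm, and the third keeps the left side of \eqref{e.printed}.

\begin{theorem}\label{t.var}
For all smooth data $g_1,g_2$,
\begin{align}
|\Ei+J|&\le C\delta\,\bigl(\|g_1\|_{C^2}^2+\|g_2\|_{C^2}^2\bigr),\label{e.C2}\\
|\Ei+J|&\le C\bigl(\delta+\e^{-1/2}e^{-2b}\bigr)M,\label{e.H1}\\
\Bigl|\kappa_\e-\frac{\pi}{\e^2}\fint\bigl(g_1^2+g_2^2\bigr)+J\Bigr|&\le C(\delta+1)M.\label{e.total}
\end{align}
In particular, if $\e e^{4b}\le A$, then \eqref{e.printed} holds as stated, with constant $C(1+A)$.
\end{theorem}

The errors in \eqref{e.C2} and \eqref{e.H1} are $o(e^{-2b}/\e)$ when $b\to\infty$ and $b\e^2\to0$. Thus $-J$ is the leading interaction in the whole regime, as asserted in \cite{GTVZ}. The next result shows that our departures from \eqref{e.printed} are unavoidable.

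\begin{proposition}\label{p.sharp}
\textup{(i)} Let $g_1=1$ and $g_2=0$. Along any sequence with $\e\to0$ and $\e e^{4b}\to\infty$, estimate \eqref{e.printed} eventually fails, whatever the constant.

\textup{(ii)} The term $\e^{-1/2}e^{-2b}$ cannot be removed from \eqref{e.H1}. For small $\e$ and $b=1/\e$ we have $\delta\le2e^{-2b}$, but there are data with $M\le C$ and $|\Ei+J|\ge c\,\e^{-1/2}e^{-2b}$.
\end{proposition}

The only earlier proof known to us is that of \cite{GTVZ}. It expands the data in Fourier modes and estimates the entries of the resulting energy matrix. This involves $H^{\pm1/2}$ trace norms, Bessel functions of all orders, Chebyshev polynomials, and the asymptotic evaluation of integrals over the circles. We need none of these. We write $\Ei$ exactly as a bilinear term plus a nonnegative remainder, and we control both with a single barrier. The bilinear term is evaluated only for constant data, where Green's representation formula gives it in closed form. The barrier then shows that variable data may be replaced by their values at $p$ and $q$.

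Several ingredients come from earlier work. Splitting the minimizer into single-particle solutions and a corrector, and bounding the corrector by a cut-off competitor, are taken from \cite{GTVZ}, which also uses Green's second identity. Our bilinear term is the one given by the linear superposition approximation of colloid science \cite{BLM,St}. Its expression as an integral over a half-plane is close to Stark's geometric description of the interaction \cite{St}; see also \cite[Section V\,B]{GFS}. Its expression as a flux across the midline has the form of the tunneling coefficient of Helffer and Sj\"ostrand \cite{HS}. Exponential barriers and the localization identity in Lemma~\ref{l.decay} are standard tools for decay estimates \cite{Ag}.

Section~\ref{s.const} contains the two main lemmas and the proof of Theorem~\ref{t.const}. Theorem~\ref{t.var} is deduced from the same lemmas in Section~\ref{s.var}. Section~\ref{s.sharp}, which is not needed for the theorems, proves Proposition~\ref{p.sharp}. The appendices compute the self-energy and list the textbook properties of $K_0$ and $K_1$ that we use.

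\section{Two particles with constant boundary data}\label{s.const}

The lemmas of this section hold for arbitrary smooth data. We write
\[
\langle v,w\rangle_V:=\int_V(\nabla v\cdot\nabla w+vw),\qquad \|w\|_V^2:=\langle w,w\rangle_V .
\]
Outside one or two disks, the minimizer with given smooth Dirichlet data is the unique $H^1$ solution of $\Delta w=w$ with those data. By standard elliptic regularity it is smooth up to the boundary, lies in $H^2$, and tends to zero at infinity. This justifies all integrations by parts below.

Let $U_g$ be the minimizer outside $B_1$ with datum $g$. The two single-particle solutions are then
\[
u_1(x,y):=U_{g_1}(x,y),\qquad u_2(x,y):=U_{g_2}(x,-y).
\]
Let $z\in H^1(\Omega)$ solve $\Delta z=z$ with $z=u_2$ on $\partial B_1$ and $z=u_1$ on $\partial B_2$. The minimizer for $\kappa_\e$ is $u=u_1+u_2-z$. Finally, define the bilinear form
\[
I(f,g):=2\langle U_f,U_g\rangle_{\{y<0\}} .
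\]

\begin{lemma}\label{l.identity}
We have
\begin{gather}
I(g_1,1)=\frac{2\pi\,U_{g_1}(a_2)}{K_0(R)},\label{e.point}\\
\Ei=-I(g_1,g_2)+\tfrac12\bigl(\|z\|_\Omega^2+\|u_1\|_{B_2}^2+\|u_2\|_{B_1}^2\bigr).\label{e.identity}
\end{gather}
\end{lemma}

\begin{proof}
Let $\nu$ be the unit normal on $\partial\Omega$ pointing into the disks, and let $\{i,j\}=\{1,2\}$.

\emph{Step 1.} Integrating by parts in the lower half-plane, once on each factor, gives
\[
I(g_1,g_2)=\int_{\{y=0\}}\bigl(U_{g_2}\partial_yU_{g_1}+U_{g_1}\partial_yU_{g_2}\bigr)
=\int_{\{y=0\}}\bigl(u_2\partial_yu_1-u_1\partial_yu_2\bigr).
\]
The field $u_2\nabla u_1-u_1\nabla u_2$ is divergence free in $\Omega$. The divergence theorem in the upper and lower halves of $\Omega$ therefore yields
\begin{equation}\label{e.flux}
I(g_1,g_2)=\int_{\partial B_i}\bigl(u_j\partial_\nu u_i-u_i\partial_\nu u_j\bigr),\qquad i=1,2 .
\end{equation}
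If $g_2=1$, then $u_2=K_0(|\cdot-a_2|)/K_0(R)$. This is $2\pi/K_0(R)$ times the fundamental solution of $1-\Delta$ with pole $a_2$. In that case \eqref{e.flux} with $i=2$ is Green's representation formula for $u_1$ in $B_2$, and it gives \eqref{e.point}.

\emph{Step 2.} We have $u+z=u_1+u_2$ in $\Omega$, and $u-z=u_i-u_j$ on $\partial B_i$. Hence
\[
2\kappa_\e-\|z\|_\Omega^2=\langle u-z,\,u+z\rangle_\Omega
=\sum_{i=1}^2\int_{\partial B_i}(u_i-u_j)\,\partial_\nu(u_i+u_j).
\]
Integration by parts outside and inside $B_i$ gives, respectively,
\[
\int_{\partial B_i}u_i\partial_\nu u_i=2S(g_i),\qquad -\int_{\partial B_i}u_j\partial_\nu u_j=\|u_j\|_{B_i}^2 .
\]
For each $i$, the two mixed terms add up to $-I(g_1,g_2)$ by \eqref{e.flux}. This proves \eqref{e.identity}.
\end{proof}

To estimate the right side of \eqref{e.identity}, we use the weighted norm and the cut-off functions
\[
[g]:=\max_\theta\,|g(\theta)|\,e^{-R(1-\cos\theta)/2},\qquad
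\chi_t(y):=\min\{1,(1-t-y)_+\}.
\]
The norm effectively sees only the angles $|\theta|\lesssim\e$. The function $\chi_t$ equals $1$ for $y\le-t$ and $0$ for $y\ge1-t$, so it vanishes on $\overline{B_1}$ when $t\ge0$.

\begin{lemma}\label{l.decay}
For $0\le t\le b$,
\[
\|\chi_tU_g\|_{\R^2}^2\le C\e^{-1}e^{-2(b+t)}[g]^2 .
\]
\end{lemma}

\begin{proof}
\emph{Step 1.} Let $r$ denote the distance to $a_1$, and set
\[
\phi:=\tfrac12(r-R)+\tfrac12(b-y).
\]
This function is convex and $1$-Lipschitz, so outside $B_1$
\[
\Delta e^{-\phi}=\bigl(|\nabla\phi|^2-\Delta\phi\bigr)e^{-\phi}\le e^{-\phi}.
\]
On $\partial B_1$ we have $e^{-\phi}=e^{R(1-\cos\theta)/2}$. Thus $v:=\pm U_g-[g]e^{-\phi}$ satisfies $\Delta v\ge v$, is nonpositive on $\partial B_1$, and has $\limsup v\le0$ at infinity. Such a function has no positive maximum, and so
\begin{equation}\label{e.barrier}
|U_g|\le[g]\,e^{-\phi}\qquad\text{outside }B_1 .
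\end{equation}

\emph{Step 2.} Testing $\Delta U_g=U_g$ with $\chi_t^2U_g$ gives
\begin{equation}\label{e.local}
\|\chi_tU_g\|_{\R^2}^2=\int_{\R^2}|\nabla\chi_t|^2U_g^2=\int_{t-1}^{t}\int_\R U_g(x,-s)^2\,dx\,ds .
\end{equation}
For $s\in[t-1,t]$ put $h:=R+b+s\in[R,3R]$. Then
\[
2\phi(x,-s)-2(b+s)=\sqrt{x^2+h^2}-h\ge\frac{x^2}{|x|+2h}\ge\frac17\min\Bigl\{|x|,\frac{x^2}{R}\Bigr\}.
\]
By \eqref{e.barrier}, the inner integral in \eqref{e.local} is at most $C\sqrt R\,e^{-2(b+s)}[g]^2$. The lemma follows.
\end{proof}

\begin{corollary}\label{c.bounds}
For all smooth data,
\begin{gather}
|I(f,g)|\le C\e^{-1}e^{-2b}\,[f]\,[g],\label{e.bilinear}\\
0\le \Ei+I(g_1,g_2)\le C\e^{-1}e^{-4b}\bigl([g_1]^2+[g_2]^2\bigr).\label{e.remainder}
\end{gather}
\end{corollary}

\begin{proof}
The first bound follows from the Cauchy--Schwarz inequality and Lemma~\ref{l.decay} with $t=0$. For the second, let $w:=\chi_b(y)u_1+\chi_b(-y)u_2$. It equals $u_1$ on $\overline{B_2}$ and $u_2$ on $\overline{B_1}$. Since $z$ minimizes $\|\cdot\|_\Omega$ for its boundary values,
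\[
\|z\|_\Omega^2+\|u_1\|_{B_2}^2+\|u_2\|_{B_1}^2\le\|w\|_{\R^2}^2 .
\]
Now use \eqref{e.identity} and Lemma~\ref{l.decay} with $t=b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.const}]
We have $U_1=K_0(r)/K_0(R)$ and $|a_1-a_2|=2R+2b$. By \eqref{e.point} and \eqref{e.bessel},
\begin{equation}\label{e.I11}
I(1,1)=\frac{2\pi K_0(2R+2b)}{K_0(R)^2}
=\frac{2\sqrt{\pi R}\,e^{-2b}}{\sqrt{1+b/R}}\bigl(1+O(R^{-1})\bigr)
=\frac{2\sqrt\pi\,e^{-2b}}{\e}\bigl(1+O(b\e^2)\bigr).
\end{equation}
Insert $I(g_1,g_2)=g_1g_2I(1,1)$ and $[g_i]=|g_i|$ into \eqref{e.remainder} to obtain the estimate for $\Ei$. The value of $S(g_i)$ is given by Lemma~\ref{l.single}, and the expansion of $\lambda$ by \eqref{e.ratio}.
\end{proof}

\section{Two particles with variable boundary data}\label{s.var}

The only further observation we need is that data vanishing at $\theta=0$ have small weighted norm. Since $1-\cos\theta\ge2\theta^2/\pi^2$ on $[-\pi,\pi]$, the weight is at most $e^{-\theta^2/(\pi\e)^2}$. Therefore, for $0\le\alpha\le2$,
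\begin{equation}\label{e.small}
|f(\theta)|\le L|\theta|^\alpha\ \text{ on }[-\pi,\pi]\qquad\Longrightarrow\qquad[f]\le CL\e^\alpha .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t.var}]
Let $c_1:=g_1(p)$ and $c_2:=g_2(q)$. We have $|c_i|\le[g_i]\le\max|g_i|\le C\|g_i\|_{H^1}$. Hence \eqref{e.remainder} and \eqref{e.I11} give
\[
|\Ei+J|\le C\delta M+|T|,\qquad\text{where } T:=I(g_1,g_2)-I(c_1,c_2).
\]

\emph{Step 1: proof of \eqref{e.H1}.} By the Cauchy--Schwarz inequality, $|g_i(\theta)-c_i|\le\|g_i'\|_{L^2}|\theta|^{1/2}$. Thus $[g_i-c_i]\le C\e^{1/2}\|g_i\|_{H^1}$ by \eqref{e.small}, and \eqref{e.bilinear} gives
\[
|T|=|I(g_1-c_1,g_2)+I(c_1,g_2-c_2)|\le C\e^{-1/2}e^{-2b}M .
\]

\emph{Step 2: proof of \eqref{e.C2}.} Let $g_i^+$ and $g_i^-$ be the even and odd parts of $g_i$ in $\theta$. The reflection $x\mapsto-x$ shows that even and odd data are orthogonal for $I$. Hence
\[
T=I(g_1^+-c_1,g_2^+)+I(c_1,g_2^+-c_2)+I(g_1^-,g_2^-).
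\]
Taylor's formula and \eqref{e.small} give $[g_i^+-c_i]\le C\e^2\|g_i\|_{C^2}$ and $[g_i^-]\le C\e\|g_i\|_{C^2}$. By \eqref{e.bilinear},
\[
|T|\le C\e e^{-2b}\|g_1\|_{C^2}\|g_2\|_{C^2}.
\]
This suffices, because $\e e^{-2b}\le\delta$.

\emph{Step 3: proof of \eqref{e.total}.} Lemma~\ref{l.single} and $\lambda=\e^{-2}+O(1)$ give
\[
\Bigl|S(g_i)-\frac{\pi}{\e^2}\fint g_i^2\Bigr|\le C\|g_i\|_{H^1}^2 .
\]
Also $2\e^{-1/2}e^{-2b}\le1+\e^{-1}e^{-4b}\le1+\delta$. So \eqref{e.total} follows from \eqref{e.H1}. Finally, $\e e^{4b}\le A$ implies $1\le A\delta$, which gives the last assertion.
\end{proof}

\section{Necessity of the corrections}\label{s.sharp}

\begin{proof}[Proof of Proposition~\ref{p.sharp}]
(i) Here $J=0$ and $I(g_1,g_2)=0$, so $\kappa_\e\ge S(1)=\pi\lambda$ by \eqref{e.remainder}. The left side of \eqref{e.printed} is therefore at least $\pi(\lambda-R)$, which tends to $\pi/2$. On the other hand, $\delta\le(\e e^{4b})^{-1}+\e\to0$.

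(ii) For $b=1/\e$ we have $\delta=(1+be^{-2b})e^{-2b}\le2e^{-2b}$. Let $f:=R(1-\cos\theta)$. In polar coordinates $(r,\theta)$ about $a_1$,
\[
U_f=R\Bigl(\frac{K_0(r)}{K_0(R)}-\frac{K_1(r)}{K_1(R)}\cos\theta\Bigr).
\]
The point $a_2$ has $\theta=0$ and $r=D:=2R+2b$. By \eqref{e.point} and \eqref{e.ratio},
\[
\frac{I(f,1)}{I(1,1)}=R\Bigl(1-\frac{K_1(D)K_0(R)}{K_0(D)K_1(R)}\Bigr)=\frac12-\frac{R}{2D}+O(\e^2)\ge\frac14-C\e^2 .
\]
Fix a smooth $\eta:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, and let $g:=f\,\eta(f/L)$. Then $[f-g]\le\sup_{s\ge L}se^{-s/2}$. By \eqref{e.bilinear} and \eqref{e.I11}, we can fix $L$ so large that $I(g,1)\ge c\,\e^{-1}e^{-2b}$ for all small $\e$.

The function $g$ vanishes at $\theta=0$ and for $|\theta|\ge C\e$, and it satisfies $|g|+\e|g'|\le C$. So the data $g_1=\e^{1/2}g$ and $g_2=1$ have $J=0$ and $M\le C$. By \eqref{e.remainder},
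\[
\Ei\le-c\,\e^{-1/2}e^{-2b}+C\e^{-1}e^{-4b}.
\]
The last term is negligible for $b=1/\e$ and small $\e$.
\end{proof}

\appendix

\section{An isolated particle}

\begin{lemma}\label{l.single}
With $\lambda=RK_1(R)/K_0(R)$, every smooth $g$ satisfies
\[
0\le S(g)-\pi\lambda\fint g^2\le\frac{\lambda}{2R^2}\int_{-\pi}^{\pi}(g')^2\,d\theta .
\]
\end{lemma}

\begin{proof}
The function $\Psi(r):=K_0(r)/K_0(R)$ solves $(r\Psi')'=r\Psi$ and decays exponentially. It therefore minimizes $Q(f):=\int_R^\infty\bigl((f')^2+f^2\bigr)r\,dr$ subject to $f(R)=1$, and $Q(\Psi)=-R\Psi'(R)=\lambda$. Dropping the angular derivative of $U_g$ and minimizing on each ray gives $2S(g)\ge\lambda\int g^2\,d\theta$. The competitor $g(\theta)\Psi(r)$ gives
\[
2S(g)\le\lambda\int g^2\,d\theta+\int(g')^2\,d\theta\int_R^\infty\Psi^2\,\frac{dr}{r},
\]
and the last integral is at most $Q(\Psi)/R^2$.
\end{proof}

\section{Properties of the Bessel functions $K_0$ and $K_1$}

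The following facts can be found in \cite[Sections 9.6 and 9.7]{AS}. The functions $K_0,K_1$ are positive on $(0,\infty)$, and $K_0'=-K_1$. For $m=0,1$, the function $K_m(r)\cos m\theta$ solves $\Delta w=w$ away from the origin. Since $K_0(r)\sim-\log r$ as $r\to0$, the function $K_0(r)/2\pi$ is the fundamental solution of $1-\Delta$ in the plane. For $t\ge1$ and $m=0,1$,
\begin{equation}\label{e.bessel}
K_m(t)=\sqrt{\frac{\pi}{2t}}\,e^{-t}\Bigl(1+\frac{4m^2-1}{8t}+O(t^{-2})\Bigr).
\end{equation}
The last factor is positive and continuous and tends to $1$, so it is bounded below on $[1,\infty)$. In particular,
\begin{equation}\label{e.ratio}
\frac{K_1(t)}{K_0(t)}=1+\frac1{2t}+O(t^{-2}),\qquad t\ge1 .
\end{equation}

\end{document}
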